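\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Leq}{\stackrel{\mathcal L}{=}}

\begin{document}

\title[The running time of a sampler for Vervaat perpetuities]
{The running time of a perfect sampler for Vervaat perpetuities:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the running-time theorem of Fill and Huber for their perfect
sampler of Vervaat perpetuities from a single identity, a form of Kac's
recurrence formula. The lower bound, the upper bound (with a better
constant), and the limit for small values of the parameter each follow
in a line or two. So does an expansion whose proof they gave only in part.
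\end{abstract}

\maketitle

\section{Introduction and background}
\label{S:intro}

\subsection{Vervaat perpetuities}

Fix $0<\beta<\infty$, and let $W_1,W_2,\dots$ be independent copies of
$W=U^{1/\beta}$, where $U$ is uniform on $(0,1)$. The law of
\begin{equation}
\label{perp}
Y=W_1+W_1W_2+W_1W_2W_3+\cdots
\end{equation}
is the \emph{Vervaat perpetuity}~\cite{Vervaat} with parameter~$\beta$.
For $\beta=1$ it is the Dickman distribution, familiar from number theory
and from the analysis of {\tt Quickselect}~\cite{HT}.

Fill and Huber~\cite{FH} showed how to draw from this law exactly. Their
algorithm combines dominated coupling from the past~\cite{KM} with a
multigamma coupler~\cite{MG}. It follows a random walk $D$ backwards in
time until a coalescence test succeeds, and its cost is proportional to
the number $T$ of steps this takes. Their main result
\cite[Theorem~5.1]{FH} bounds $\EE\,T$ on both sides and describes its
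behavior for large and for small~$\beta$.

\subsection{A quick review of the original proof}

The three assertions have separate proofs in~\cite{FH}. The lower bound
is a comparison with a geometric waiting time. For the upper bound, a
potential function is built from the height of the walk and a reward for
coalescence. Its drift is estimated at the barrier and away from it, and
optional sampling is applied to the resulting supermartingale. That
bound tends to~$5$ as $\beta\to0$, so the limit $\EE\,T\to1$ is obtained
from a further argument, which writes $\EE\,T$ as a series of expected
products along the path of the walk and uses dominated convergence.

\subsection{Our approach}

Deleting the first step of a run of the algorithm leaves another run
with the same law. Applied to the event $\{T>t+1\}$, this observation
yields
\[
\EE\,\frac{T}{(1+D_0)^{\beta}}=1,
\]
where $D_0$ is the initial state of the walk. Bounding the denominator
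from below gives the lower bound on $\EE\,T$. Keeping only the lowest
value of $D_0$ gives the upper bound. The denominator tends to~$1$ as
$\beta\to0$, and this gives the limit. No potential function has to be
found, and the test is never analyzed conditionally on the path of the
walk. Besides reversibility, we use only the textbook fact that the walk
descends one level in three steps on average.

\subsection{Outline}

Sections~\ref{S:dom} and~\ref{S:algo} recall the walk and the algorithm.
Section~\ref{S:time} proves the theorem and then two refinements.
Section~\ref{S:lit} discusses related work. No result of~\cite{FH} is
assumed.

\section{The dominating walk}
\label{S:dom}

As in~\cite{FH}, put
\begin{equation}
\label{x0}
x_0:=\left\lceil\frac{2}{1-(2/3)^{1/\beta}}\right\rceil-1\ \ge\ 2.
\end{equation}
The walk lives on $\{x_0-1,x_0,\dots\}$. From $d$ it goes to $d+1$ with
probability $1/3$ and to $\max\{d-1,x_0-1\}$ with probability $2/3$.
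The distribution
\[
\pi(x_0-1+k):=2^{-k-1},\qquad k=0,1,\dots,
\]
satisfies $\frac13\pi(d)=\frac23\pi(d+1)$, so the walk is reversible
with stationary law~$\pi$.

From any state $d\ge x_0$, the number $\sigma$ of steps needed to reach
$d-1$ satisfies
\begin{equation}
\label{descent}
\EE\,\sigma\le3.
\end{equation}
Indeed, the displacement after $\sigma\wedge n$ steps is at least $-1$,
and by Wald's identity its mean is $-\frac13\EE(\sigma\wedge n)$.

\section{The Fill--Huber algorithm}
\label{S:algo}

The sampler uses the coupler
\[
\phi(x,w,w'):=
\begin{cases}
w' & \text{if } w(1+x)\le1,\\
w(1+x) & \text{otherwise},
\end{cases}
\]
and it proceeds as follows, each draw being made with fresh randomness.
\begin{enumerate}
\item[1.] Draw $D_0$ from $\pi$.
\item[2.] For $t=1,2,\dots$, obtain $D_{-t}$ from $D_{-t+1}$ by one step
of the walk. Draw $U_{-t}$ uniformly from $(2/3,1)$ if
$D_{-t+1}=D_{-t}+1$, and uniformly from $(0,2/3]$ otherwise. Call $t$ a
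\emph{success} if $U_{-t}\le(1+D_{-t})^{-\beta}$. Stop at the first
success, $t=T$.
\item[3.] Set $W_{-t}:=U_{-t}^{1/\beta}$, and draw independent copies
$W'_{-t}$ of~$W$. Put $X_{-T+1}:=W'_{-T}$ and
$X_{-t+1}:=\phi(X_{-t},W_{-t},W'_{-t})$ for $t=T-1,\dots,1$.
Return $X_0$.
\end{enumerate}

For the analysis, let the draws of step~2 continue forever, with
$T=\infty$ if there is no success. Write
\[
R:=(D_0;\ D_{-1},U_{-1};\ D_{-2},U_{-2};\ \dots),\qquad
R':=(D_{-1};\ D_{-2},U_{-2};\ \dots)
\]
for the whole run and for the run with its first step deleted.

\begin{lemma}
\label{L:shift}
The run $R'$ has the same law as $R$, and $U_{-1}$ is uniform on $(0,1)$
and independent of~$R'$.
\end{lemma}

\begin{proof}
By reversibility, $(D_{-1},D_0)\Leq(D_0,D_{-1})$. Thus $D_{-1}$ has
law~$\pi$, and given $D_{-1}$ the event $\{D_0=D_{-1}+1\}$ has
probability $1/3$. Hence $U_{-1}$ is uniform on $(0,1)$ given $D_{-1}$.
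The rest of $R'$ is generated from $D_{-1}$, with fresh randomness, by
the rule that generates $R$ from~$D_0$.
\end{proof}

The next result, from~\cite{FH}, plays no part in the running-time
analysis. We include a proof for completeness.

\begin{proposition}
If $T<\infty$ almost surely, then $X_0\Leq Y$.
\end{proposition}

\begin{proof}
For $x\ge0$ and $0\le y\le1$ we have
$\PP(W(1+x)\le y)=y^\beta(1+x)^{-\beta}$, so $W(1+x)$ conditioned to be
at most~$1$ has the law of~$W$. Therefore $\phi(x,W,W')\Leq W(1+x)$ when
$W'$ is an independent copy of~$W$. Next, if $0\le x\le D_{-t}$, then
\[
\phi(x,W_{-t},W'_{-t})\le\max\{1,\,W_{-t}(1+D_{-t})\}\le D_{-t+1}.
\]
The last inequality is clear if $D_{-t+1}=D_{-t}+1$. Otherwise, with
$m:=\max\{D_{-t},x_0\}$, we have $D_{-t+1}=m-1\ge1$, while~\eqref{x0}
gives $W_{-t}\le(2/3)^{1/\beta}\le(m-1)/(m+1)$.

Now start a $\phi$-trajectory in state $0$ at time $-n$. By repeated use
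of Lemma~\ref{L:shift} the $U_{-t}$ are independent and uniform, so its
value at time~$0$ is distributed as the $n$th partial sum
of~\eqref{perp}. The trajectory stays at or below~$D$. So if $T\le n$,
it is at $W'_{-T}$ at time $-T+1$ and ends at~$X_0$. Let $n\to\infty$.
\end{proof}

\section{The expected running time}
\label{S:time}

The following is \cite[Theorem~5.1]{FH}, with $2x_0^\beta+3$ in place of
the larger upper bound $2(x_0+1)^\beta+3$ obtained there.

\begin{theorem}
\label{T:main}
For every $0<\beta<\infty$,
\begin{equation}
\label{bounds}
x_0^\beta\le\EE\,T\le2x_0^\beta+3.
\end{equation}
Moreover, $\EE\,T=e^{\beta\ln\beta+\Theta(\beta)}$ as $\beta\to\infty$,
and $\EE\,T\to1$ as $\beta\to0$.
\end{theorem}

\begin{proof}
Write $D_0=x_0-1+N$, so that $\PP(N=0)=1/2$ and $\EE\,N=1$. Put
\[
Q:=(1+D_0)^{-\beta}=(x_0+N)^{-\beta},\qquad H(k):=\EE(T\mid N=k).
\]
Let $Q'$ and $T'$ be computed from $R'$ as $Q$ and $T$ are from~$R$.
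For $t\ge0$, we have $T>t+1$ exactly when $U_{-1}>Q'$ and $T'>t$. By
Lemma~\ref{L:shift}, $\PP(T>t+1)=\EE[(1-Q)\one(T>t)]$, that is,
\[
\PP(T=t+1)=\EE[Q\,\one(T>t)].
\]
Summing over $t\ge0$ gives $\PP(T<\infty)=\EE[QT]$. Since $Q>0$, this
forces $T$ to be finite almost surely, and so
\begin{equation}
\label{kac}
\EE[QT]=1.
\end{equation}

The lower bound follows because $Q\le x_0^{-\beta}$.

For the upper bound, keep only the event $\{N=0\}$ in~\eqref{kac} to get
$\frac12x_0^{-\beta}H(0)\le1$. From a higher start, ignore all successes
until the walk has descended one level, at which time the run begins
afresh. By~\eqref{descent},
\begin{equation}
\label{H}
H(k+1)\le H(k)+3,\qquad\text{whence}\qquad H(k)\le2x_0^\beta+3k.
\end{equation}
Averaging over $k=N$ completes the proof of~\eqref{bounds}.

As $\beta\to\infty$ we have $x_0/\beta\to\kappa:=2/\ln(3/2)>1$,
so~\eqref{bounds} gives
$\ln\EE\,T=\beta\ln\beta+(\ln\kappa+o(1))\beta$. For all small~$\beta$
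we have $x_0=2$, hence $1-Q\le\beta\ln(2+N)$ and $H(N)\le4+3N$.
Then~\eqref{kac} gives
\begin{equation}
\label{small}
0\le\EE\,T-1=\EE[(1-Q)H(N)]\le\beta\,\EE[(4+3N)\ln(2+N)]=O(\beta).
\qedhere
\end{equation}
\end{proof}

Two refinements come from the same formulas. Fill and Huber state the
first one and prove that its right side is a lower bound, but omit the
matching upper bound because of its technicality. The second halves the
leading term of their upper bound.

\begin{proposition}
\label{P:refine}
\textup{(a)} As $\beta\to0$,
\[
\EE\,T=1+(c+o(1))\beta,\qquad c:=\sum_{i\ge1}2^{-i}\ln(i+1).
\]
\textup{(b)} For every $0<\beta<\infty$,
\[
\EE\,T\le3+\frac{1-3\,\EE[NQ]}{\EE\,Q}\le(x_0+1)^\beta+3.
\]
\end{proposition}

\begin{proof}
(a) The law of $N$ does not depend on~$\beta$. Since $H\ge1$ and
$\EE\,H(N)\to1$, we have $H(k)\to1$ for each~$k$. Thus
$(1-Q)H(N)/\beta\to\ln(2+N)$, with the dominating variable displayed
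in~\eqref{small}. Hence $(\EE\,T-1)/\beta\to\EE\ln(2+N)=c$.

(b) Both $Q$ and, by~\eqref{H}, $H(N)-3N$ are nonincreasing functions
of~$N$, so their covariance is nonnegative (Chebyshev's association
inequality). With~\eqref{kac} this says
\[
1-3\,\EE[NQ]=\EE\bigl[Q\,(H(N)-3N)\bigr]\ge(\EE\,Q)(\EE\,T-3).
\]
Finally, $\EE\,Q\ge(x_0+1)^{-\beta}$ by Jensen's inequality.
\end{proof}

In the Dickman case, $x_0=5$, $NQ=1-5Q$, and
$\EE\,Q=16(\ln2-\frac{131}{192})$. Part~(b) then gives
$\EE\,T\le18-2/\EE\,Q<6.49$. The bound in~\cite{FH} is~$15$, and the
value computed numerically there is $6.079\dots$.

\section{Related work}
\label{S:lit}

Identity~\eqref{kac} is an instance of Kac's formula~\cite{Kac} for mean
recurrence times, and its derivation is the classical one. To see the
connection, extend the stationary run by one step into the future. That
step is a success with conditional probability~$Q$, so $\EE[QT]$ is the
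probability of a success multiplied by the mean gap between successes.
Return times of this kind also underlie the approach to perfect sampling
of Hobert and Robert~\cite{HR}. What we add is the observation that this
identity delivers all of Theorem~\ref{T:main}.

The closest earlier argument is that of~\cite{FH}, and we know of no
other proof of the theorem. It too concentrates on the lowest state of
the walk, and its additive constant~$3$ also comes from the drift
$-1/3$. The product formula for $\PP(T>t)$ used there for small~$\beta$
treats the $U_{-t}$ as uniform on $(0,1)$ given the walk, whereas step~2
ties them to its moves. This is easily repaired, because $T$ is pathwise
monotone in~$\beta$ while $x_0=2$, and the issue does not arise in the
proof above.

Other exact samplers are known. Devroye~\cite{Devroye} gave one based on
acceptance--rejection. Devroye and Fawzi~\cite{DF} treat the Dickman
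case with a different coupler and dominating chain, and Blanchet and
Sigman~\cite{BS} apply dominated coupling from the past to other
perpetuities. Cloud and Huber~\cite{CH} add a lower bounding process and
obtain expected time $O(\beta\ln\beta)$ for large~$\beta$. Dassios, Qu,
and Lim~\cite{DQL} use a marked renewal representation. These papers
analyze different algorithms, so their bounds do not concern the
variable $T$ studied here.

\end{document}
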